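\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumpt}{Assumptions on $(L,\mu)$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}

\title{A short proof of the stability of the Poincaré constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Serres' stability theorem for the sharp Poincaré constant of a reversible diffusion, with the same hypotheses, the same constant and a slightly smaller error term. No Stein equation is solved: the product rule expresses the difference of two distribution functions through a single signed measure, which the Poincaré inequality controls. We also recover the conditions for the constant to be finite, and the stability in total variation.
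\end{abstract}

\section{Introduction}

Let $L$ be a Markov diffusion generator on a connected Riemannian manifold $M$, with carré du champ $\Gamma$ and reversible probability measure $\mu$ (see \cite{BGL}). A probability measure $\eta$ on $M$ satisfies a Poincaré inequality if, for some finite $C$,
\begin{equation}\label{poincare}
\Var_\eta(f)\leq C\int\Gamma(f)\,d\eta
\end{equation}
whenever $f\in L^2(\eta)$ and $\int \Gamma(f)\,d\eta<\infty$. The best such $C$ is written $C_P(\eta)$. We suppose that $C_P(\mu)$ is finite, so that $\lambda:=1/C_P(\mu)$ is the spectral gap of $-L$.

Among isotropic measures on Euclidean space, the standard Gaussian is the unique minimizer of the Poincaré constant \cite{BU,CL}. This was made quantitative by Utev \cite{U}, in total variation on the line, and by Courtade, Fathi and Pananjady \cite{CFP}, in $W_2$ distance and in any dimension. Serres \cite{S} then replaced the Gaussian by the reversible measure of any diffusion with the following properties.

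\begin{assumpt}\leavevmode
\begin{enumerate}
\item There is a function $f_0$ with $-Lf_0=\lambda f_0$, $\int f_0\,d\mu=0$ and $\int f_0^2\,d\mu=1$.
\item One has $\Gamma(f_0)=h\circ f_0$, where $h$ is smooth on the interval $I:=f_0(M)$.
\item The function $h$ is positive on the interior $J=(a,b)$ of $I$.
\end{enumerate}
\end{assumpt}

Note that $-\infty\leq a<0<b\leq+\infty$. The measure $\mu$ is compared with a probability measure $\nu$ on $M$ such that $C_P(\nu)<\infty$ and
\begin{equation}\label{normal}
\int f_0\,d\nu=0,\qquad \int f_0^2\,d\nu=1,\qquad \int\Gamma(f_0)\,d\nu\leq\lambda .
\end{equation}
The choice $f=f_0$ in \eqref{poincare} shows that $C_P(\nu)\geq C_P(\mu)$. We measure the deficit by
$$
\delta:=\frac{C_P(\nu)-C_P(\mu)}{C_P(\nu)\,C_P(\mu)}\qquad\text{or by}\qquad
\varepsilon:=\frac{\sqrt{C_P(\nu)-C_P(\mu)}}{C_P(\mu)},
$$
which are related through
\begin{equation}\label{epsdelta}
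\varepsilon^2=\lambda^2C_P(\nu)-\lambda=\delta+C_P(\nu)\,\delta^2 .
\end{equation}
Let $\mu^*$ and $\nu^*$ be the images of $\mu$ and $\nu$ under $f_0$, and let $q(t):=\mu^*((-\infty,t])$ and $F(t):=\nu^*((-\infty,t])$. We shall check in Section \ref{secquotient} that $\mu^*$ has density $v/(Zh)$ on $J$, where $Z>0$ is a constant and
$$
v(x):=\exp\left(-\lambda\int_0^x\frac{u\,du}{h(u)}\right).
$$
With $a_1:=Z(1-q)/v$ and $a_2:=Zq/v$, the constant introduced in \cite{S} is
\begin{equation}\label{defCh}
C_h:=\sup_{x\in J}\ \sqrt{h(x)}\left[\,|a_1'(x)|\int_a^x q(t)\,dt+|a_2'(x)|\int_x^b(1-q(t))\,dt\right].
\end{equation}

\begin{thm}\label{main}
Under Assumptions 1, 2 and 3, every $\nu$ as above satisfies
$$
W_1(\mu^*,\nu^*)\leq C_h\,\varepsilon\leq C_h\left(\sqrt\delta+\sqrt{C_P(\nu)}\,\delta\right),
$$
where $W_1$ denotes the $1$-Wasserstein distance.
\end{thm}

The inequality between the outer terms is the main result of \cite{S} (Theorems 1 and 14 there, in the numbering of the arXiv version). It is proved in \cite{S} by solving a Stein equation for each Lipschitz target function and estimating the derivative of the solution.

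We work instead with one signed measure $\sigma$, which records how far $\nu^*$ is from satisfying the integration by parts formula of $\mu^*$. The Poincaré inequality gives $\int h^{-1/2}d|\sigma|\leq\varepsilon$ (Section \ref{secipp}), and the product rule gives $F-q$ in terms of $\sigma$ (Section \ref{seccdf}). Integrating $|F-q|$ then produces the constant \eqref{defCh} and ends the proof (Section \ref{secw1}). No result from \cite{S} or from the literature on Stein's method is used.

The remaining sections treat the companion statements of \cite{S}. Section \ref{secfinite} shows that the finiteness of $C_h$ is decided by $h$ near $a$ and $b$, and Section \ref{sectv} deals with total variation. The relation with earlier arguments is described in Section \ref{seccomp}.

\section{The quotient process}\label{secquotient}

All we need to know about the image of the diffusion under $f_0$ is its invariant density. For $\eta\in\{\mu,\nu\}$, the measure $\eta^*$ is centered, and we set
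$$
k_\eta(x):=\lambda\int_{(x,\infty)}y\,d\eta^*(y)=-\lambda\int_{(-\infty,x]}y\,d\eta^*(y).
$$
Up to the factor $\lambda$, this is the zero bias density of Goldstein and Reinert \cite{GR}. By a \emph{test function} we mean a smooth $\psi:\R\to\R$ whose derivative has compact support. Since $dk_\eta=-\lambda x\,d\eta^*$ and $k_\eta$ vanishes at $\pm\infty$, every test function satisfies
\begin{equation}\label{zerobias}
\lambda\int x\psi\,d\eta^*=\int k_\eta\,\psi'\,dx .
\end{equation}

\begin{prop}\label{density}
One has $h\,d\mu^*=k_\mu\,dx$ on $I$, and $k_\mu=v/Z$ on $J$ for a constant $Z>0$. Moreover, on $J$,
\begin{equation}\label{ode}
h\,a_1'=\lambda x\,a_1-1,\qquad h\,a_2'=\lambda x\,a_2+1 .
\end{equation}
\end{prop}

\begin{proof}
For a test function $\psi$, the diffusion property, reversibility and \eqref{zerobias} give
$$
\int h\psi'\,d\mu^*=\int\Gamma(f_0,\psi(f_0))\,d\mu=-\int\psi(f_0)Lf_0\,d\mu=\lambda\int x\psi\,d\mu^*=\int k_\mu\psi'\,dx ,
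$$
which is the first claim. So $\mu^*$ has density $k_\mu/h$ on $J$, and $k_\mu'=-\lambda xk_\mu/h$ there. As $k_\mu(0)>0$, we get $k_\mu=v/Z$ with $Z=1/k_\mu(0)$. Differentiating $a_1=(1-q)/k_\mu$ and $a_2=q/k_\mu$ gives \eqref{ode}.
\end{proof}

\section{An approximate integration by parts formula}\label{secipp}

The identity $h\,d\mu^*=k_\mu\,dx$ suggests introducing the locally finite signed measure
$$
d\sigma:=h\,d\nu^*-k_\nu\,dx\qquad\text{on } J .
$$
The next estimate is a weighted form of the discrepancy bound of \cite{CFP}. As in \cite[Lemma 2.3]{CF} and \cite[Theorem 8]{S}, it comes from applying the Poincaré inequality to a perturbation of $f_0$.

\begin{prop}\label{defect}
One has $\displaystyle\int_J h^{-1/2}\,d|\sigma|\leq\varepsilon$.
\end{prop}

\begin{proof}
The total mass of $h^{-1/2}|\sigma|$ is the supremum of $\int\theta h^{-1/2}d\sigma$ over $\theta\in C_c^\infty(J)$ with $|\theta|\leq1$. Fix such a $\theta$ and a test function $\psi$ with $\psi'=\theta h^{-1/2}$. Then $h\psi'^2\leq1$, and by \eqref{zerobias} the number to be bounded is
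$$
s:=\int_J\psi'\,d\sigma=\int h\psi'\,d\nu^*-\lambda\int x\psi\,d\nu^* .
$$
Let $g(x):=x-s\psi(x)$. Since $\nu^*$ has mean $0$ and variance $1$, the Cauchy--Schwarz inequality and the Poincaré inequality for $\nu$, applied to $g\circ f_0$, give
$$
2\lambda\int xg\,d\nu^*\leq2\lambda\left(C_P(\nu)\int hg'^2\,d\nu^*\right)^{1/2}\leq\lambda^2C_P(\nu)+\int hg'^2\,d\nu^* .
$$
Expanding both ends and using \eqref{normal},
$$
2\lambda-2s\lambda\int x\psi\,d\nu^*\leq\lambda^2C_P(\nu)+\lambda-2s\int h\psi'\,d\nu^*+s^2 .
$$
By the definition of $s$, this reads $s^2\leq\lambda^2C_P(\nu)-\lambda=\varepsilon^2$.
\end{proof}

\section{Comparing the distribution functions}\label{seccdf}

We now recover $F$ from $\sigma$. The measure $\nu^*$ need not have a density, and it may charge $a$ or $b$.

\begin{prop}\label{cdf}
For every $t\in J$,
$$
|F(t)-q(t)|\leq q(t)\int_{(t,b)}|a_1'|\,d|\sigma|+(1-q(t))\int_{(a,t]}|a_2'|\,d|\sigma| .
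$$
\end{prop}

\begin{proof}
Set $G_1:=1-F-a_1k_\nu$ and $G_2:=F-a_2k_\nu$ on $J$. Since $qa_1=(1-q)a_2$,
\begin{equation}\label{split}
F-q=(1-q)\,G_2-q\,G_1 .
\end{equation}
The functions $a_1,a_2$ are $C^1$, while $F$ and $k_\nu$ are right-continuous with bounded variation. Hence the product rule and \eqref{ode} give
\begin{equation}\label{dG}
\begin{aligned}
dG_1&=(\lambda xa_1-1)\,d\nu^*-a_1'k_\nu\,dx=a_1'\,d\sigma,\\
dG_2&=(\lambda xa_2+1)\,d\nu^*-a_2'k_\nu\,dx=a_2'\,d\sigma .
\end{aligned}
\end{equation}
By \eqref{split} and \eqref{dG}, it only remains to see that $G_1(b^-)=0$ and $G_2(a^+)=0$.

The number $1/(\lambda a_1(x))$ is the mean of $\mu^*$ conditioned on $(x,\infty)$, so it tends to $b$ as $x\uparrow b$. If $b=+\infty$, then $1-F$, $a_1$ and $k_\nu$ all tend to $0$. If $b<+\infty$ and $p:=\nu^*(\{b\})$, they tend to $p$, $1/(\lambda b)$ and $\lambda bp$ respectively. In both cases $G_1(b^-)=0$. The same argument applies at $a$, because $-1/(\lambda a_2(x))$ is the mean of $\mu^*$ conditioned on $(-\infty,x]$.
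\end{proof}

\section{Stability in $W_1$ distance}\label{secw1}

On the line, the $W_1$ distance between two probability measures with finite first moments is the $L^1$ distance between their distribution functions (see \cite[Section 2.2]{V}).

\begin{proof}[Proof of Theorem \ref{main}]
Integrate Proposition \ref{cdf} in $t$, and use Tonelli's theorem, then \eqref{defCh}, then Proposition \ref{defect}:
\begin{align*}
W_1(\mu^*,\nu^*)=\int_a^b|F-q|\,dt
&\leq\int_J\left[\,|a_1'(x)|\int_a^xq\,dt+|a_2'(x)|\int_x^b(1-q)\,dt\right]d|\sigma|(x)\\
&\leq C_h\int_Jh^{-1/2}\,d|\sigma|\ \leq\ C_h\,\varepsilon .
\end{align*}
Finally, $\varepsilon\leq\sqrt\delta+\sqrt{C_P(\nu)}\,\delta$ by \eqref{epsdelta}.
\end{proof}

If $C_P(\nu)=C_P(\mu)$, the argument gives $\sigma=0$ and hence $\nu^*=\mu^*$, even when $C_h$ is infinite.

\subsection{Finiteness of $C_h$}\label{secfinite}

For $x\in J\setminus\{0\}$, let $J_x:=(x,b)$ if $x>0$ and $J_x:=(a,x)$ if $x<0$, and set
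$$
R(x):=\frac{x^2}{\sqrt{h(x)}}\int_{J_x}\frac{v(t)}{v(x)}\,\frac{dt}{t^2}.
$$
Since $v(t)/v(x)=\exp(-\lambda\int_x^tu\,du/h(u))$, the number $R(x)$ is determined by the restriction of $h$ to $J_x$. The growth conditions below are those of \cite[Theorem 18]{S}.

\begin{thm}\label{finite}
The constant $C_h$ is finite if and only if $R$ is bounded near $a$ and near $b$. For $R$ to be bounded near an endpoint $e\in\{a,b\}$, it suffices that there be $c_1,c_2>0$ such that, for $t\in J$ close to $e$,
\begin{itemize}
\item $c_1|t|^{2\alpha-2}\leq h(t)\leq c_2|t|^\alpha$ with some $\alpha\leq2$, if $e$ is infinite;
\item $c_1|t-e|^2\leq h(t)\leq c_2|t-e|$, if $e$ is finite.
\end{itemize}
\end{thm}

\begin{proof}
Let $A(x):=\int_a^xq\,dt=\int(x-y)_+\,d\mu^*(y)$ and $B(x):=\int_x^b(1-q)\,dt=\int(y-x)_+\,d\mu^*(y)$. By the definition of $k_\mu$ and by \eqref{ode},
\begin{equation}\label{AB}
\lambda A=k_\mu+\lambda xq=hk_\mu\,a_2',\qquad \lambda B=k_\mu-\lambda x(1-q)=-hk_\mu\,a_1' .
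\end{equation}
So $C_h$ is the supremum of the function $2\lambda AB/(k_\mu\sqrt h)$, which is continuous on $J$. Only the endpoints matter, and changing $f_0$ into $-f_0$ exchanges them. We therefore take $0<x<b$.

By \eqref{AB}, $(\lambda B/x)'=-k_\mu/x^2$. Since $B(b^-)=0$, this gives $\lambda B(x)=x\int_x^bk_\mu(t)\,t^{-2}dt$, whence
$$
\frac{2\lambda AB}{k_\mu\sqrt h}=\frac{2A}{x}\,R .
$$
Now $A=x+B$ and $0\leq B\leq1$, so $1\leq A/x\leq1+1/x$. The first assertion follows.

Next, $v(t)=-h(t)v'(t)/(\lambda t)$, where $-v'\geq 0$ on $(x,b)$ and $\int_x^b(-v')\,dt\leq v(x)$. Hence
$$
R(x)\leq\frac{x^2}{\lambda\sqrt{h(x)}}\,\sup_{x<t<b}\frac{h(t)}{t^3}.
$$
For $x$ close to $b$, the right-hand side is at most $c_2/(\lambda\sqrt{c_1})$ under the first condition, and at most $c_2/(\lambda\sqrt{c_1}\,x)$ under the second.
\end{proof}

\subsection{Application: gamma distributions and spheres}

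Two examples from \cite{S} illustrate these conditions. For the Laguerre generator $Lf=xf''+(r-x/\beta)f'$ with $r,\beta>0$, the measure $\mu$ is the gamma law of shape $r$ and scale $\beta$. Here $f_0=(r-x/\beta)/\sqrt r$ and $h(t)=(1-t/\sqrt r)/\beta$ on $J=(-\infty,\sqrt r)$. For the Laplacian on $\mathbb S^d$, one has $f_0=\sqrt{d+1}\,x_1$ and $h(t)=d+1-t^2$ on $J=(-\sqrt{d+1},\sqrt{d+1})$. In both cases $h$ has a simple zero at each finite endpoint, and in the first one we may take $\alpha=1$ at $-\infty$. Thus $C_h<\infty$, and Theorem \ref{main} can be written
$$
C_P(\nu)\geq C_P(\mu)+\frac{C_P(\mu)^2}{C_h^2}\,W_1(\mu^*,\nu^*)^2 .
$$

\section{Stability in total variation}\label{sectv}

Write $d_{TV}(\mu^*,\nu^*):=\sup_E|\mu^*(E)-\nu^*(E)|$, where $E$ runs over Borel sets. The same two functions $G_1$ and $G_2$ give \cite[Theorem 12]{S}, without the factor $4$ that appears there.

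\begin{thm}\label{tv}
In the setting of Theorem \ref{main}, if $h\geq\kappa>0$ on $I$, then $d_{TV}(\mu^*,\nu^*)\leq\varepsilon/\sqrt\kappa$.
\end{thm}

\begin{proof}
By Proposition \ref{density}, $\mu^*$ has no atom, so it is enough to bound $\mu^*(E)-\nu^*(E)$ from above for $E\subset J$. By Proposition \ref{defect}, $\int_Jh^{-1}d|\sigma|\leq\varepsilon/\sqrt\kappa$. Since $G_1+G_2=1-k_\nu/k_\mu$, we have on $J$
$$
d\mu^*-d\nu^*=(G_1+G_2)\,d\mu^*-h^{-1}d\sigma .
$$
Let $w(t,x):=a_2'(x)$ if $x\leq t$, and $w(t,x):=-a_1'(x)$ if $x>t$. Then $w\geq0$ by \eqref{AB}, and by \eqref{ode}
$$
\int w(t,x)\,d\mu^*(t)=(1-q(x))\,a_2'(x)-q(x)\,a_1'(x)=\frac1{h(x)} .
$$
In particular $h\,w(t,\cdot)$ is bounded for each $t\in J$, so $w(t,\cdot)$ is $|\sigma|$-integrable. From \eqref{dG} and $G_1(b^-)=G_2(a^+)=0$ we get $(G_1+G_2)(t)=\int_Jw(t,x)\,d\sigma(x)$. By Fubini's theorem,
$$
\mu^*(E)-\nu^*(E)=\int_J\left[\int_Ew(t,x)\,d\mu^*(t)-\frac1{h(x)}\right]d\sigma(x).
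$$
The bracket lies between $-1/h(x)$ and $0$, which concludes the proof.
\end{proof}

\section{Comparison}\label{seccomp}

In \cite{S}, the approximate integration by parts formula is first obtained with $1/C_P(\nu)$ in place of $\lambda$, and a second use of the Poincaré inequality corrects the coefficient. The equation $h\psi'-\lambda x\psi=f-\int f\,d\mu^*$ is then solved for each Lipschitz $f$. The solution is rewritten in terms of $f'$ through several exchanges of integrals, and its derivative is bounded (Lemma 10, Proposition 15, Corollary 16 and Proposition 17 there). In the proof above, the Poincaré inequality is used once, and the two identities \eqref{split} and \eqref{dG} replace the whole analysis of the Stein solution. Our test functions are constant near $a$ and $b$, so there is no need to check that a Stein solution is admissible for $\nu$. The proof of Theorem \ref{finite} likewise replaces the upper and lower tail estimates of \cite{S} (Lemma 6, Theorem 19, Lemmas 20 and 21, Proposition 22).

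The objects involved are not new. The function $h/\lambda$ is the Stein kernel of $\mu^*$, and if $\nu^*$ has a Stein kernel $\tau$, then $d\sigma=(h-\lambda\tau)\,d\nu^*$. Bounding a distance by a difference of such kernels goes back to Cacoullos, Papathanasiou and Utev \cite{CPU} and to Papadatos and Papathanasiou \cite{PP}. The bracket in \eqref{defCh} is a known pointwise bound on the derivative of the Stein solution; see Döbler \cite{D}, Ernst and Swan \cite{ES}, and the recent general calculus of Rapin and Swan \cite{RS}. Quoting that bound shortens \cite{S}, but only by moving the analysis of the solution into the reference.

The closest precedent for Proposition \ref{cdf} is \cite{ES}, where differences of expectations under two laws with densities are represented by means of Stein solutions. Indeed, the formula for $F-q$ contained in \eqref{split} and \eqref{dG} is the one to which the Stein equation leads when the target is the indicator of a half-line. The simplification here is to obtain it directly, for an arbitrary centered $\nu^*$, and to pair it with the bound on $|\sigma|$ of Proposition \ref{defect}. Finally, Fathi and Violo \cite{FV} avoid Stein's method in a related stability problem by using symmetrization. Their argument rests on the isoperimetric inequalities given by a curvature-dimension condition, which is not assumed here.

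\end{document}
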